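\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{result}{Result}[section]
\numberwithin{equation}{section}

\title{Large Deviations Asymptotics for the Face Numbers\\ of Random Polytopes in Even Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the upper tail of the number of facets, and of $k$-faces with $k\ge d/2-1$, of the convex hull of $n$ uniform points in a smooth convex body of even dimension $d\ge4$. Suppose that the excess over the mean equals the number of such faces of a cyclic polytope with $m$ vertices, where $n^{1/(d+1)+\epsilon}\le m\le(1-\epsilon)n$. In dimensions $4$ and $6$ we show that the probability is $m^{-(2(d-1)+o(1))m}$. This is the cost of placing $m$ points close to a moment curve inside a single cap. In every even dimension $d\ge8$ the same formula holds when $m/n$ is close to one, and is false when $m\le n/4$. The main tool is a deterministic covering lemma: after projective changes of coordinates, the vertices responsible for a nearly maximal number of faces lie in thin tubes. It reduces the upper bound to a variational problem for a distribution on the real line.
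\end{abstract}

\noindent\emph{MSC:} Primary 60F10, 60D05; secondary 52A22, 52B05.\\
\emph{Keywords:} Large deviations, random polytopes, cyclic polytopes, heavy tails.

\section{Introduction}

The convex hull $K_n$ of $n$ independent uniform points in a convex body $K\subset\R^d$ has been a central model of stochastic geometry since the work of R\'enyi and Sulanke \cite{RS}. For smooth $K$ its typical behavior is well understood. The number $f_k(K_n)$ of $k$-dimensional faces has mean of order $N=n^{(d-1)/(d+1)}$ for every $k$ \cite{B89}, and variance asymptotics and central limit theorems are available for this model or its Poisson version \cite{Re,CSY}.

Much less is known about large deviations. The concentration inequalities of Vu \cite{Vu} concern the volume and the number of vertices, and Calka and Schreiber \cite{CS} also treat the number of vertices. Grote and Th\"ale \cite{GT} cover all face numbers of Poisson polytopes in a ball. For a deviation proportional to the mean, their bound is $\exp(-cN^{1/(d+k+4)})$, which for facets in dimension four is $\exp(-cn^{3/55})$. These results do not identify the speed at which the upper tail of the number of facets decays, nor the constant in the exponent.

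In this paper, we find both in dimensions four and six. For example, if $d=4$ and $y>0$, then
\begin{equation}\label{eq:four}
\log\P\big(f_3(K_n)\ge(1+y)\E f_3(K_n)\big)\sim-\tfrac95\,\big(2y\,\E f_3(K_n)\big)^{1/2}\log n ,
\end{equation}
so that the speed is $n^{3/10}\log n$. If $d=6$, then
\begin{equation}\label{eq:six}
\log\P\big(f_5(K_n)\ge(1+y)\E f_5(K_n)\big)\sim-\tfrac{50}{21}\,\big(6y\,\E f_5(K_n)\big)^{1/3}\log n .
\end{equation}
Our theorem reaches from deviations far below the mean up to the order $n^{d/2}$ allowed by the Upper Bound Theorem \cite{Mc}. Near that maximum it gives the exact constant in every even dimension. It also shows that the formula behind \eqref{eq:four} and \eqref{eq:six} breaks down from dimension eight on.

The intuition is the following. The boundary of $K_n$ consists of about $N$ nearly independent pieces, each contained in a small cap. Write $d=2q$. As $m$ points can span of order $m^q$ facets, the contribution of a piece has a heavy tail of Weibull type, and one expects a single piece to produce the whole excess, as for sums of independent variables \cite{Na}. A cap of volume $m/n$ holds $m$ points at no significant cost. They span about as many faces as a cyclic polytope if they lie within distance $m^{-2}$ of a moment curve, in coordinates adapted to the cap. This constrains $d-1$ coordinates of each point, and has probability $m^{-2(d-1)m}$.

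Two obstacles stand in the way of a matching upper bound. The first is that polytopes with many faces are numerous, and we need a metric property common to all of them. We show that, in suitable projective coordinates, their relevant vertices have normal cones that are wide in $d-1$ directions, and that such vertices lie in a small number of thin tubes.

The second obstacle is that projective maps distort volume, so that cost can be moved from one group of vertices to another. If some points are pressed very close to a subspace, then others can join them in many faces at a cost of only $m^{-2}$ each. We describe the possible exchanges by an explicit convex set and study the resulting variational problem. No exchange is profitable when $d\le6$, whereas a simple one is profitable when $d\ge8$.

Two further strands of the literature are related to our work. The first concerns upper tails caused by condensation, which were obtained for edge counts of random geometric graphs by Chatterjee and Harel \cite{CH} and for power-weighted edge lengths by Hirsch and Willhalm \cite{HW}. The second is Sylvester's problem. B\'ar\'any \cite{B01} proved that $n$ random points are in convex position with probability $n^{-2n/(d-1)}e^{O(n)}$. We use his estimate, and part $ii$) of our theorem is a counterpart in which the number of facets, rather than of vertices, is near its maximum. Our covering lemma adapts three known techniques: a normalization in the spirit of Forster \cite{Fo}, the van Kampen--Flores obstruction (see \cite{Ma}, and \cite{Sa} for a related use for polytopes), and the packing argument of Dudley \cite{Du} and Bronshtein and Ivanov \cite{BI}.

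Section~\ref{sec:main} states the main result and derives it from a key lemma and two probabilistic lemmas. Section~\ref{sec:var} treats the variational problem. The key lemma is proved in Section~\ref{sec:key}, and the other two in Sections~\ref{sec:red} and~\ref{sec:low}. An appendix lists the known results that we need.

\section{Model Description and Main Result}\label{sec:main}

\subsection{Model}

Throughout, $d=2q\ge4$, and $K\subset\R^d$ is a convex body of volume one whose boundary is of class $C^2$ with positive Gaussian curvature. The polytope $K_n$ is the convex hull of $n$ independent uniform points of $K$, and $N=n^{(d-1)/(d+1)}$. A \emph{$j$-face} of a finite set $Z$ is a $(j+1)$-element subset lying in a hyperplane that has $Z$ on one side. If $Z$ is in general position and $|Z|>d$, these are the vertex sets of the $j$-faces of its convex hull.

We fix $k\in\{q-1,\dots,d-1\}$ and put $b_k=\binom{q}{k+1-q}$. A cyclic polytope with $m$ vertices has $(1+o(1))b_km^q/q!$ faces of dimension $k$, and we measure deviations in this unit. Let $m=m_n$ satisfy, for some fixed $\epsilon_0>0$,
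\begin{equation}\label{eq:range}
n^{1/(d+1)+\epsilon_0}\le m\le(1-\epsilon_0)n,
\end{equation}
and define
\[
I_n=-\frac1{m\log m}\log\P\Big(f_k(K_n)-\E f_k(K_n)\ge b_k\frac{m^q}{q!}\Big).
\]

For a unit vector $u$, the \emph{depth} of $y$ in direction $u$ is $\max_{x\in K}x\cdot u-y\cdot u$, and the \emph{cap} $K(u,h)$ is the set of points of $K$ of depth at most $h$. We write $\B$ for the closed unit ball of $\R^d$ and $[r]=\{1,\dots,r\}$. Positive constants $c,C$ may depend on parameters that have been fixed, but not on $n$ or on the large parameter $M$ below.

\subsection{Main Result}

\begin{theorem}\label{thm}
Assume \eqref{eq:range}.
\begin{itemize}
\item[$i$)] If $d=4$ or $d=6$, then $I_n\to2(d-1)$.
\item[$ii$)] For every even $d\ge4$ there is $\theta_d<1$ such that $I_n\to2(d-1)$ whenever $m\ge\theta_dn$.
\item[$iii$)] If $d\ge8$ and $m\le n/4$, then
\[
2\le\liminf_{n\to\infty}I_n\le\limsup_{n\to\infty}I_n\le\frac{2d+10}{(3q+1)^{1/q}}<2(d-1).
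\]
\end{itemize}
\end{theorem}

Formulas \eqref{eq:four} and \eqref{eq:six} follow by taking $m=(q!\,y\,\E f_{d-1}(K_n))^{1/q}$, which is of order $N^{1/q}$ and satisfies \eqref{eq:range}.

\begin{remark}
A Gaussian fluctuation of size $m^q$ has heuristic cost $m^{2q}/N$, which is smaller than $m$ when $m<n^{1/(d+1)}$. This explains the lower limit in \eqref{eq:range}. We do not determine the exact constant in part $iii$), and we do not treat odd $d$ or $k<q-1$.
\end{remark}

\subsection{Methodology}

By the Dehn--Sommerville relations, it is enough to follow the faces with $q$ vertices. Informally, a vertex has cost $\alpha$ if it is confined to a fraction $m^{-\alpha}$ of its cap. For $u\in[0,\infty)^q$ and $i\in[q]$, put
\[
c_i(u)=2+u_i+2\sum_{j\ne i}(2+u_i-u_j)^+,
\]
and let
\[
\F=\big\{\alpha\in\R^q:\ \text{there is $u\in[0,\infty)^q$ with $\alpha_i\ge c_i(u)$ for all $i$}\big\}.
\]
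This set is invariant under permuting or increasing coordinates. We will show that the costs of the vertices of almost every $(q-1)$-face form a vector in $\F$. The vector $u$ records the distortion of a projective map at these vertices. The moment curve corresponds to $u=0$, for which $c_i(u)=2(d-1)$.

For a bounded random variable $\alpha\ge2$ with independent copies $\alpha_1,\dots,\alpha_q$, put $\pi(\alpha)=\P((\alpha_1,\dots,\alpha_q)\in\F)$. If $s$ vertices have costs distributed as $\alpha$, their total cost is $s\E\alpha$, and they can span at most about $\pi(\alpha)s^q/q!$ faces. This leads to the variational problem
\begin{equation}\label{eq:V}
\V(\rho)=\inf\Big\{\frac{\E\alpha}{\pi(\alpha)^{1/q}}:\ \pi(\alpha)\ge\rho,\ \pi(\alpha)>0\Big\},\qquad 0\le\rho<1 .
\end{equation}
Clearly $2\le\V(\rho)\le2(d-1)$.

\subsection{A Key Lemma and the Proof of the Main Result}

\subsubsection{A covering lemma}

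The key lemma makes the notion of cost precise. The functions $g$ in it are few enough to allow a union bound.

\begin{lemma}\label{lem:key}
For all $\eta>0$ and $T\ge1$ there is $\gamma>0$ such that, for all large $M$, there is a family of at most $\exp(M^{1-\gamma})$ Borel functions $g:\B\to[0,\infty)$ with $\int_\B g\le M^\eta$ and with the following property. Let $Z\subset\B$ have at most $M$ points, any $d+1$ of which span a simplex of volume at least $M^{-T}$. Then for some $g$ in the family,
\[
\big(\log_Mg(p_1),\dots,\log_Mg(p_q)\big)\in\F
\]
for all but at most $M^{q-\gamma}$ of the $(q-1)$-faces $\{p_1,\dots,p_q\}$ of $Z$.
\end{lemma}

\subsubsection{Localization and lower bounds}

Let $\Pi$ be a Poisson process on $K$ with intensity $t=n+\sqrt{nm}\le2n$. The next lemma confines the excess faces to a few caps.

\begin{lemma}\label{lem:red}
Fix $\delta>0$, and fix $\epsilon>0$ sufficiently small in terms of $d$ and $\epsilon_0$. There is a deterministic family $\mathcal D$ of $O(n)$ caps, each of volume at most $Cm^{1+\epsilon}/n$, such that for large $n$
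\[
\P\Big(f_k(K_n)-\E f_k(K_n)\ge b_k\frac{m^q}{q!}\Big)\le e^{Cm}\big(\P(E)+e^{-m^{1+\epsilon/4}}\big).
\]
Here $E$ is the event that $|\Pi|=n$ and that, for some list of at most $m^{2\epsilon}$ caps of $\mathcal D$, at least $(1-\delta)m^q/q!$ of the $(q-1)$-faces of $\Pi$ are each contained in a cap of the list.
\end{lemma}

Explicit configurations give bounds in the opposite direction.

\begin{lemma}\label{lem:low}
We have $\limsup I_n\le2(d-1)$. If $m\le n/4$, then also $\limsup I_n\le(2d+10)(3q+1)^{-1/q}$.
\end{lemma}

\subsubsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm}]
We first prove that
\begin{equation}\label{eq:upper}
\liminf_{n\to\infty}I_n\ge\V(\rho)\qquad\text{if $\rho=0$ or $\rho<\liminf_{n\to\infty}(m/n)^q$.}
\end{equation}
Put $L=4d^2$ and $M=Lm$. Fix a small $\delta>0$ and put $m'=(1-3\delta)^{1/q}m$, so that $m'\ge m/2$ and $(m'/n)^q\ge\rho$ for large $n$. A number $T=T(d,\delta)$ is chosen in Step 2. Let $\gamma$ be given by Lemma~\ref{lem:key} for this $T$ and $\eta=\delta$. Finally, take $\epsilon<\min\{1/d,\gamma,\delta\}/4$ small enough for Lemma~\ref{lem:red}.

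There are $e^{o(m)}$ possible lists in the event $E$, so we may fix one list $(D_i)$. By John's theorem there are affine maps $\psi_i$ with $\psi_i(D_i)\subset\B$ and $\vol\psi_i(D_i)\ge c$. Let $Z$ be the set of vertices of the convex hull of $\Pi$ that lie in $\bigcup_iD_i$.

\emph{Step 1: $Z$ has at most $M$ points.} Suppose that $|Z|>Lm$. Assign each point of $Z$ to a cap containing it, and ignore the caps that receive fewer than $m^{1-2\epsilon}$ points. We obtain disjoint sets $Z_i\subset\Pi\cap D_i$ in convex position, whose sizes $s_i$ are zero or at least $m^{1-2\epsilon}$, with $\sum s_i\ge(L-1)m$. By the Mecke formula and Result~\ref{res:barany}, for given sizes this has probability at most
\[
\prod_{i:\,s_i>0}\big(Cm^{1+\epsilon}s_i^{-1-2/(d-1)}\big)^{s_i}\le m^{-\sum_is_i/(d-1)} .
\]
The sum over all sizes is at most $2^{m^{2\epsilon}}m^{-(L-1)m/(2d-2)}\le m^{-2dm}$.

\emph{Step 2: removal of flat simplices.} Call $d+1$ points \emph{flat} if they lie in some $D_i$ and their images under $\psi_i$ span a simplex of volume less than $M^{-T}$. In that case one image is within $CM^{-T/d}$ of the affine hull of the preceding ones. The expected number of flat subsets of $\Pi$ is therefore at most $m^{d+2-T/d}$. Put $\delta'=\delta/((d+1)q!L^{q-1})$. By the Mecke formula, the probability that $\Pi$ has at least $\delta'm$ disjoint flat subsets is at most $m^{(d+2-T/d)\delta'm}$. We choose $T$ to make this at most $m^{-2dm}$.

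Outside the two exceptional events, delete from $Z$ the points of a maximal disjoint family of flat subsets. The remaining set $Z'$ has no flat subset. At most $(d+1)\delta'm(Lm)^{q-1}=\delta m^q/q!$ faces contain a deleted point.

\emph{Step 3: the union bound.} Apply Lemma~\ref{lem:key} to each set $\psi_i(Z'\cap D_i)$. This gives functions $g_i$, and we put $g=\sum_i\one_{D_i}\,g_i\circ\psi_i$. The function $g$ belongs to a deterministic family of at most $\exp(m^{2\epsilon}M^{1-\gamma})=e^{o(m)}$ functions, all of which satisfy
\[
t\int_Kg\le Cm^{1+3\epsilon}M^\delta\le m^{1+2\delta}.
\]
A face of $\Pi$ is a face of every subset of $\Pi$ that contains it, and the lemma excludes at most $m^{2\epsilon}M^{q-\gamma}=o(m^q)$ faces in total. So on $E$ there are at least $(m')^q/q!$ faces on whose vertices the values of $\log_Mg$ form a vector in $\F$.

Let $S$ be the set of vertices of these faces, $s=|S|$, and let $\alpha$ be the value of $\log_Mg$ at a uniform point of $S$. Then $\alpha\ge2$, $m'\le s\le\min\{n,Lm\}$, and $\pi(\alpha)\ge(m'/s)^q\ge\rho$. By \eqref{eq:V},
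\[
\prod_{p\in S}g(p)=M^{s\E\alpha}\ge M^{\V(\rho)m'} .
\]
For fixed $g$, Markov's inequality and the Mecke formula bound the probability that $\Pi$ has such a subset by
\[
M^{-\V(\rho)m'}\sum_{m'\le s\le Lm}\frac{(m^{1+2\delta})^s}{s!}\le e^{Cm}\,m^{-\V(\rho)m'+2\delta Lm}.
\]
Together with Lemma~\ref{lem:red}, this gives $\liminf I_n\ge(1-3\delta)^{1/q}\V(\rho)-2\delta L$. Letting $\delta\downarrow0$ proves \eqref{eq:upper}.

Parts $i$) and $ii$) follow from \eqref{eq:upper}, Lemma~\ref{lem:low} and Lemma~\ref{lem:V} below, with any $\theta_d\in(\rho_q^{1/q},1)$. In part $iii$) only the strict inequality remains to be checked. It is equivalent to $(1+6/(2q-1))^q<3q+1$. For $q=4,5,6$, the left side is less than $12,13,14$, respectively. For $q\ge7$, the inequality $\log(1+x)\le x/\sqrt{1+x}$ bounds it by $e^3<22$.
\end{proof}

\section{Variational Properties of $\V(\cdot)$}\label{sec:var}

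\begin{lemma}\label{lem:V}
\begin{itemize}
\item[$i$)] If $q=2$, then $\V(0)=6$.
\item[$ii$)] If $q=3$, then $\V(0)=10$.
\item[$iii$)] For every $q\ge2$ there is $\rho_q<1$ with $\V(\rho_q)=2(d-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Only the lower bounds need proof. Dropping the positive parts in $c_i(u)$ and summing over $i$, we get
\begin{equation}\label{eq:sum}
\alpha_1+\dots+\alpha_q\ge2(d-1)q\qquad\text{on }\F .
\end{equation}

\emph{Proof of $i$}). Put $\varphi(x)=-x$ for $x<6$ and $\varphi(x)=\sqrt{x^2-36}$ for $x\ge6$. We claim that
\[
xy-\varphi(x)\varphi(y)\ge36\cdot\one_\F(x,y),\qquad 2\le x\le y .
\]
If $y<6$, both sides vanish, by \eqref{eq:sum}. If $x\ge6$, the claim follows from the Cauchy--Schwarz inequality. If $x<6\le y$, the left side is $x(y+\varphi(y))\ge0$. On $\F$ we then have $y\ge12-x$, so $x(2y-x)\ge x(24-3x)\ge36$. Hence $x\ge y-\varphi(y)$, and $x(y+\varphi(y))\ge36$. Taking expectations gives $(\E\alpha)^2-(\E\varphi(\alpha))^2\ge36\pi(\alpha)$.

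\emph{Proof of $ii$}). Subtracting $\min_ju_j$ from all coordinates of $u$ does not increase any $c_i(u)$. After reordering we may thus take $u=(0,a,a+b)$ with $a,b\ge0$, and then
\[
c_1=2+2(2-a)^++2(2-a-b)^+,\qquad c_2=6+3a+2(2-b)^+,\qquad c_3=10+3a+5b .
\]
We have $c_1\le c_2\le c_3$, and truncating $a$ and $b$ at $2$ increases none of them. On $[0,2]^2$ these functions are affine on each side of the line $a+b=2$. So every $(x,y,z)\in\F$ with $x\le y\le z$ dominates, coordinate by coordinate, a point of the simplex $\Delta$ with vertices
\[
(10,10,10),\qquad(2,16,16),\qquad(6,6,20),\qquad(2,12,26).
\]
In particular, $y\ge6$ and $5y+2z\ge70$. The product $xyz$ is log-concave, so its minimum over the intersection of $\Delta$ with a half-space is attained at a vertex. This gives the following lower bounds for ordered triples in $\F$.
\[
\begin{array}{c|l|c}
\text{constraint}&\text{vertices created by the constraint}&xyz\ge\\ \hline
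\text{none}&&512\\
y\le15&(10/3,15,15),\ (2.4,15,16.4),\ (2,15,18.5)&555\\
y\le13&(6,13,13),\ (3.2,13,17.2),\ (2,13,23.5)&611\\
y\le11&(26/3,11,11),\ (6,11,18),\ (4,11,18),\ (8/3,11,25)&720\\
z\le13&(6,13,13),\ (8.8,8.8,13),\ (8.5,10.375,13)&1000
\end{array}
\]
Let $\chi(x)$ equal $1/2$ on $[6,11]$, $2/3$ on $(11,13]$, and $\sqrt{(1-1000x^{-3})/3}$ on $(13,\infty)$. Define
\[
\varphi_x(y)=\begin{cases}
0,&x<6,\\
\chi(x)\one\{y>13,\ 5x+2y\ge70\}-\one\{y<\min(x,8.8)\},&6\le x\le13,\\
\chi(x)\one\{y>13\}-\one\{y<6\},&x>13,
\end{cases}
\]
and $G=1-\varphi_x(y)\varphi_x(z)-\varphi_y(x)\varphi_y(z)-\varphi_z(x)\varphi_z(y)$. We claim that
\begin{equation}\label{eq:cert}
xyz\,G\ge1000\cdot\one_\F(x,y,z),\qquad2\le x<y<z .
\end{equation}

\emph{The case $z\le13$.} Here $G=1-\varphi_z(x)\varphi_z(y)\ge0$. On $\F$ we have $y\ge8.8$, so $G=1$, and $xyz\ge1000$.

\emph{The case $y\le13<z$.} Here $G=\one\{y\ge6\}+|\varphi_y(x)|\varphi_y(z)\ge0$. On $\F$ this equals $1+\chi(y)\one\{x<8.8\}$. If $x\ge8.8$, use $8.8^2\cdot13>1000$. Otherwise use $720\cdot\frac32>1000$ for $y\le11$, and $611\cdot\frac53>1000$ for $y>11$.

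\emph{The case $x<6$, $y>13$.} Here $G=1+\chi(y)+\chi(z)$, which exceeds $1.84$, and exceeds $1.96$ if $y>15$. Use $555\cdot1.84>1000$ and $512\cdot1.96>1000$.

\emph{The case $6\le x\le13<y$.} If $5x+2y<70$, then $G=1$ and $xyz>6\cdot13^2>1000$. Otherwise $G=1-\chi(x)^2$ and $xyz\ge x\max\{13,35-5x/2\}^2$. The last expression is at least $8.8\cdot13^2>1487$, and at least $1859$ if $x>11$. Use $1487\cdot\frac34>1000$ and $1859\cdot\frac59>1000$.

\emph{The case $x>13$.} Here $G=\frac{1000}3(x^{-3}+y^{-3}+z^{-3})\ge1000/(xyz)$.

This proves \eqref{eq:cert}. Adding a small independent nonnegative uniform variable to $\alpha$ does not decrease $\pi(\alpha)$, so we may assume that $\alpha$ has no atoms. Let $\mu$ be its law. Both sides of \eqref{eq:cert} are symmetric, and integration gives
\[
1000\,\pi(\alpha)\le(\E\alpha)^3-3\int x\Big(\int y\,\varphi_x(y)\,\mu(\mathrm dy)\Big)^2\mu(\mathrm dx)\le(\E\alpha)^3 .
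\]

\emph{Proof of $iii$}). Put $X=\alpha/(2d-2)$ and $\pi=\pi(\alpha)$. For $0<v<1$, let $a=\P(X<1-v)$, $b=\P(X>1+v/(q-1))$ and $y=y(v)=a-b/(q-1)$. Then $1-\E X\le\int_0^1y(v)\,\mathrm dv$, so it suffices to show that $y\le1-\pi^{1/q}$. We may assume that $y>0$, so that $a+b\le qa$.

If $q$ copies of $X$ are all at most $1+v/(q-1)$ and one of them is less than $1-v$, their sum is less than $q$. By \eqref{eq:sum},
\[
1-\pi\ge(1-b)^q-(1-a-b)^q\ge a^q .
\]
Thus $a$ is uniformly small when $\pi$ is close to one. The function $H(x)=(1-x)^q-(1-y-qx/(q-1))^q$ then satisfies
\[
H'(x)\ge-q+\frac{q^2}{q-1}(1-qa)^{q-1}\ge0\qquad\text{on }[0,b].
\]
Therefore $1-\pi\ge H(b)\ge H(0)=1-(1-y)^q$, as required.
\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

We work in $\R^{d+1}$ and write $s_1(A)\ge s_2(A)\ge\cdots$ for the singular values of a matrix $A$. Let $Y$ be a finite set of unit vectors. A \emph{normal} at $p\in Y$ is a unit vector $\nu$ with $\nu\cdot p=0$ and $\nu\cdot y\ge0$ for all $y\in Y$. The point $p$ is \emph{$\tau$-sharp} if some $d-1$ normals at $p$ form a matrix with $s_{d-1}\ge\tau$.

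We show that many faces in non-degenerate position force sharp points, and that sharp points lie in thin tubes. We then find coordinates in which the non-degeneracy holds.

\subsection{Many Faces Force Sharp Points}

A \emph{transversal} of an array $(z_{i,b})_{i\in[q],b\in[r]}$ is a tuple $(z_{1,a_1},\dots,z_{q,a_q})$ with $a\in[r]^q$. The array is \emph{$\tau$-spread} if, for every nonempty $I\subset[q]$ and all $(d+1)$-element sets $B_i\subset[r]$, the matrix with columns $z_{i,b}$, $i\in I$, $b\in B_i$, has $s_{2|I|+1}\ge\tau$.

\begin{lemma}\label{lem:sharp}
There are $r>d$ and $C$, depending only on $d$, with the following property. If $0<\tau\le1/2$, an array in $Y$ is $\tau$-spread, and the points of each transversal have a common normal, then some transversal consists of $\tau^C$-sharp points.
\end{lemma}

\begin{proof}
Let $\nu_a$ be a common normal for the transversal $a$. We first prove a qualitative statement: if the array is $\tau$-spread for some $\tau>0$, then there is $a^*$ such that, for each $i$, the vectors $\nu_a$ with $a_i=a_i^*$ span at least $d-1$ dimensions.

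Color each choice of triples $b_i^-<b_i<b_i^+$, $i\in[q]$, by the set of pairs $(i,\pm)$ for which $\nu_b\cdot z_{i,b_i^\pm}=0$. If $r$ is large, Result~\ref{res:tools}$(a)$ gives sets $R_i\subset[r]$ of size $2d+5$ on which the color is constant. Let $T_i$ consist of the middle three elements of $R_i$. Let $I$ be the set of $i$ such that $(i,+)$ or $(i,-)$ belongs to the color. For $i\in I$, all $\nu_a$ with $a\in\prod_jT_j$ are orthogonal to the same $d+1$ vectors of row $i$, indexed by the first or the last $d+1$ elements of $R_i$. For $i\notin I$,
\begin{equation}\label{eq:pos}
\nu_a\cdot z_{i,b}>0\qquad\text{for }a\in\textstyle\prod_jT_j,\ b\in T_i\setminus\{a_i\}.
\end{equation}

Let $J\subset[q]\setminus I$, and fix $a_i\in T_i$ for $i\notin J$. We claim that, as $(a_i)_{i\in J}$ ranges over $\prod_{i\in J}T_i$, the vectors $\nu_a$ span at least $2|J|+1$ dimensions. This is clear if $J$ is empty. Otherwise, suppose that it fails. Then the coefficient vectors $(x_{i,b})_{i\in J,b\in T_i}$ satisfying
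\begin{equation}\label{eq:dep}
\sum_{i\in J}\sum_{b\in T_i}x_{i,b}\,\nu_a\cdot z_{i,b}=0\qquad\text{for all these $a$}
\end{equation}
form a space of dimension at least $|J|$. The median of three numbers is a continuous odd function. By the Borsuk--Ulam theorem, there is a nonzero solution for which $|J|-1$ of the triples $(x_{i,b})_{b\in T_i}$ have median zero. After a change of sign, the last median is nonnegative. Each triple now has at most one negative entry.

Choose $a_i$ to index a smallest entry of triple $i$. Then \eqref{eq:pos} and \eqref{eq:dep} force $x_{i,b}=0$ for $b\ne a_i$, and hence $x_{i,a_i}\le0$. Applying \eqref{eq:dep} to some $a'$ with $a_i'\ne a_i$ for all $i\in J$ gives $x=0$. This contradiction proves the claim.

Suppose that $I$ is nonempty. The array is spread, so the vectors $\nu_a$, $a\in\prod_jT_j$, span at most $d+1-(2|I|+1)=2(q-|I|)$ dimensions. This contradicts the claim with $J=[q]\setminus I$. So $I$ is empty, and the claim with $J=[q]\setminus\{i\}$ proves the qualitative statement for any $a^*\in\prod_jT_j$.

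Now consider all systems of unit vectors $(z_{i,b},\nu_a)$ with $\nu_a\cdot z_{i,b}\ge0$ and $\nu_a\cdot z_{i,a_i}=0$. They form a compact semialgebraic set. On it, let $\Phi$ be the least of the singular values in the definition of a spread array. Let $\Psi=\max_{a^*}\min_i\max s_{d-1}$, where the inner maximum is over matrices formed by $d-1$ vectors $\nu_a$ with $a_i=a_i^*$. Both functions are continuous and semialgebraic, and we have shown that $\Psi=0$ implies $\Phi=0$. By Result~\ref{res:tools}$(b)$, $\Phi\ge\tau$ implies $\Psi\ge\tau^C$ for $\tau\le1/2$.
\end{proof}

\subsection{Sharp Points Lie in Thin Tubes}

\begin{lemma}\label{lem:tubes}
Let $\tau,h\in(0,1)$. The $\tau$-sharp points of $Y$ lie within distance $6h^2/\tau$ of a union of at most $C\tau^{1-d}/h$ segments of length $4h$ with midpoints in $Y$. The constant depends only on $d$.
\end{lemma}

\begin{proof}
For a sharp point $p$, choose normals $\nu_1,\dots,\nu_{d-1}$ as in the definition. Let $W_p$ be their span, $\bar\nu_p$ their sum, and $v_p$ a unit vector orthogonal to $p$ and $W_p$. If $e\in W_p$ and $|e|\le\tau$, then $\bar\nu_p+e$ is a nonnegative combination of the $\nu_j$, so it has nonnegative scalar product with all of $Y$. The set
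\[
E_p=\{xp-\nu+yv_p:\ 1\le x\le2,\ \nu\in W_p,\ |\nu-\bar\nu_p|\le\tau/2,\ |y|\le h\}
\]
has volume $c\tau^{d-1}h$ and lies in the ball of radius $d+3$ around the origin. A maximal family of sharp points with disjoint sets $E_p$ thus has at most $C\tau^{1-d}/h$ members.

For every sharp $p'$, the set $E_{p'}$ meets $E_p$ for some member $p$. With the corresponding parameters,
\[
4h^2\ge|(xp-\nu)-(x'p'-\nu')|^2=|xp-x'p'|^2+|\nu-\nu'|^2+2x\,\nu'\cdot p+2x'\,\nu\cdot p' .
\]
All terms on the right are nonnegative, and $|xp-x'p'|\ge|p-p'|$. Hence $|p-p'|\le2h$ and $\nu\cdot p'\le2h^2$. Since $(\nu+e)\cdot p'\ge0$ for all $e\in W_p$ with $|e|\le\tau/2$, the projection of $p'$ onto $W_p$ has length at most $4h^2/\tau$. Also $1-p\cdot p'\le2h^2$ and $|v_p\cdot p'|\le2h$. So $p'$ is within $6h^2/\tau$ of the segment $p+[-2h,2h]v_p$.
\end{proof}

\subsection{The Projective Normalization}

Fix $0<\eta<1/10$ and $T\ge1$, and put
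\[
h=M^{-1+2\eta},\qquad\lambda=M^{-2+5\eta},\qquad\hat y=(1,y)\in\R^{d+1}\quad(y\in\B).
\]
Let $\mathcal U$ be the family of nonempty sets of the form
\[
U(A,w,\Gamma)=\big\{y\in\B:\ 0<|A\hat y|<w,\ \dist(A\hat y/|A\hat y|,\Gamma)<\lambda\big\}.
\]
Here $A$ is a square matrix, and $\Gamma$ is a union of at most $M^{1-\eta}$ segments of length at most $5h$. We require that $w$, the entries of $A$ and the coordinates of the endpoints belong to the grid $M^{-T-3}\mathbb Z\cap[-4,4]$. The sets in $\mathcal U$ are relatively open in $\B$, so they have positive volume, and
\begin{equation}\label{eq:count}
\log|\mathcal U|\le CM^{1-\eta}\log M .
\end{equation}

\begin{lemma}\label{lem:step}
There is $\gamma>0$ such that the following holds for large $M$. Let $Z$ be as in Lemma~\ref{lem:key}, and let $\mathcal H$ be a family of at least $M^{q-\gamma}$ of its $(q-1)$-faces. Then there are $u\in[0,\infty)^q$ and $U_1,\dots,U_q\in\mathcal U$ with
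\[
\vol U_i\le M^{9(d+1)\eta-c_i(u)},
\]
such that at least $M^{q-\eta/4}$ members of $\mathcal H$ can be written as $\{p_1,\dots,p_q\}$ with $p_i\in U_i$.
\end{lemma}

\begin{proof}
If not, there is a sequence of counterexamples with $M\to\infty$ and $|\mathcal H|\ge M^{q-o(1)}$. Along this sequence or a subsequence, call a family of faces \emph{large} if it has at least $M^{q-o(1)}$ members. Order the vertices of each face arbitrarily.

\emph{Step 1: choice of coordinates.} For an invertible matrix $A$ and a face $F=(p_1,\dots,p_q)$, put
\[
S_A(F)=|\det A|\prod_{i=1}^q|A\hat p_i|^{-(d+1)/q}.
\]
This does not change when $A$ is multiplied by a scalar, so we may take $s_1(A)=1$. Any $d+1$ of the vectors $\hat p$, $p\in Z$, have determinant at least $M^{-T}$ in absolute value, and the component of $\hat p$ along a top right singular vector of $A$ is at most $|A\hat p|$. Therefore
\begin{equation}\label{eq:small}
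|A\hat p|\ge cM^{-T}\quad\text{for all but at most $d$ points $p\in Z$.}
\end{equation}
The exceptional points lie in at most $dM^{q-1}$ faces.

Call $x\in\R$ \emph{attainable} if, along some subsequence, there are matrices $A$ and large families $\G\subset\mathcal H$ with $\min_\G S_A\ge M^{x-o(1)}$. The identity matrix shows that $0$ is attainable. The attainable set is bounded above by \eqref{eq:small}, and it is closed by a diagonal argument. Fix a subsequence, $A$ and $\G$ that attain its maximum.

By \eqref{eq:small} and the pigeonhole principle, we may pass to a large subfamily and permute the coordinates so that
\[
w_i/2<|A\hat p_i|\le w_i\quad\text{on }\G,\qquad\text{where }2\ge w_1\ge\dots\ge w_q\ge cM^{-T}.
\]
Put $u_i=\log_M(w_1/w_i)$, $\tilde p=A\hat p/|A\hat p|$ and $Y=\{\tilde p:p\in Z\}$. The images in $Y$ of the vertices of any face have a common normal.

Maximality has the following consequence.
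\begin{itemize}
\item[$(*)$] Let $\sigma>0$ and $\emptyset\ne I\subset[q]$. Along no subsequence are there subspaces $W$ of dimension at most $2|I|$ and large subfamilies of $\G$ on which $\dist(\tilde p_i,W)\le CM^{-\sigma}$ for all $i\in I$.
\end{itemize}
Indeed, let $Q$ act as multiplication by $M^{-\sigma}$ on $W$ and as the identity on $W^\perp$. Then $\det Q\ge M^{-2\sigma|I|}$. On such a subfamily, $|Q\tilde p_i|\le CM^{-\sigma}$ for $i\in I$, and $|Q\tilde p_i|\le1$ for all $i$. Since $(d+1)/q=2+1/q$, we would get $S_{QA}\ge cM^{\sigma|I|/q}S_A$ there, contradicting maximality.

\emph{Step 2: spread arrays.} Take $r$ from Lemma~\ref{lem:sharp}. A \emph{box} is a $q\times r$ array of points of $Z$ all of whose transversals belong to $\G$. By $q$ applications of H\"older's inequality, there are at least $M^{qr}(|\G|/M^q)^{r^q}=M^{qr-o(1)}$ boxes. We claim that, for each fixed $\sigma>0$ and large $M$, at least half of them have an $M^{-\sigma}$-spread image in $Y$.

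Otherwise, along a subsequence, $M^{qr-o(1)}$ boxes violate the condition with the same $I$ and $(B_i)$. If a matrix has $s_{j+1}<\tau$, then all its columns are within $(j+1)\tau$ of the span of at most $j$ of them. To see this, take a best approximation of rank at most $j$, choose among its columns a basis of maximal volume, and use Cramer's rule. So in each of these boxes, the entries at positions $(i,b)$, $i\in I$, $b\in B_i$, have images within $CM^{-\sigma}$ of the span $W$ of at most $2|I|$ of these images. We may assume that the spanning positions are the same for all the boxes.

Since $|B_i|=d+1$, there is a transversal of positions that avoids the spanning positions and has $a_i\in B_i$ for $i\in I$. By averaging, some choice of the entries outside this transversal has $M^{q-o(1)}$ completions. This choice determines $W$, and the completions contradict $(*)$. The claim follows.

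Choose $\sigma\le\eta$ so small that Lemma~\ref{lem:sharp} gives $M^{-\eta/d}$-sharp points. Each spread box has a transversal of such points, and a face is a transversal of at most $r^qM^{qr-q}$ boxes. Hence the faces of $\G$ whose vertices all have $M^{-\eta/d}$-sharp images form a large family $\G'$.

A spread box also controls the singular values of $A$. Let $X$ be the matrix whose columns are the vectors $\hat p$ for $d+1$ entries from each of its first $j$ rows. Then $s_{2j+1}(AX)\ge M^{-\sigma}w_j/2$ and $s_1(X)\le C$. Thus
\begin{equation}\label{eq:sing}
s_{2j+1}(A)\ge cM^{-\eta}w_j,\qquad j\in[q].
\end{equation}

\emph{Step 3: the volume of the tubes.} Lemma~\ref{lem:tubes} with $\tau=M^{-\eta/d}$ gives at most $M^{1-\eta}$ segments, and $6h^2/\tau\le\lambda/2$. Round their endpoints, the matrix $A$ and the numbers $2w_i$ to the grid, obtaining $\Gamma$, $A'$ and $w_i'$. Since $w_q\ge cM^{-T}$, this moves the images of the vertices of $\G$ by $O(M^{-3})$. The sets $U_i=U(A',w_i',\Gamma)$ therefore satisfy $\G'\subset U_1\times\dots\times U_q$. Moreover, $w_i'\le3w_i$, and \eqref{eq:sing} gives $s_{2j+1}(A')\ge M^{-2\eta}w_j$.

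The cone $\{x\hat y:0\le x\le1,\ y\in U_i\}$ has volume $\vol(U_i)/(d+1)$ and lies in the ball of radius $2$. Its image under $A'/w_i'$ is covered by $CM^{1-\eta}h/\lambda^2\le M^4$ balls of radius $C\lambda$. The preimage of each ball is an ellipsoid with semi-axes $C\lambda w_i'/s_l(A')$, $l\in[d+1]$. For $l\le2j+1$ we have $\lambda w_i'/s_l(A')\le M^{8\eta-(2+u_i-u_j)}$. We use this with $j=1$ for $l=1$, and with $j=\lfloor l/2\rfloor$ for $l\ge2$. Since $u_1=0$,
\[
\vol U_i\le CM^4\prod_{l=1}^{d+1}\min\Big\{1,\frac{\lambda w_i'}{s_l(A')}\Big\}
\le M^{9(d+1)\eta+4-(2+u_i)-2\sum_{j=1}^q(2+u_i-u_j)^+}=M^{9(d+1)\eta-c_i(u)} .
\]
As $|\G'|\ge M^{q-\eta/4}$ eventually, the conclusion of the lemma holds along our sequence of counterexamples. This is a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}

\begin{proof}
Start with all $(q-1)$-faces of $Z$. As long as at least $M^{q-\gamma}$ remain, apply Lemma~\ref{lem:step} to them and remove those that it covers. This stops after at most $M^{\eta/4}$ steps. Put
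\[
g=M^{9(d+1)\eta}\sum_U\frac{\one_U}{\vol U},
\]
where the sum runs over the at most $qM^{\eta/4}$ sets that were used. Every removed face satisfies $g(p_i)\ge M^{c_i(u)}$ for the vector $u$ of its step. By \eqref{eq:count} there are at most $\exp(M^{1-\eta/2})$ functions of this form, and each has integral at most $M^{10(d+1)\eta}$. It remains to decrease $\gamma$ to at most $\eta/2$ and to note that $\eta$ was arbitrarily small.
\end{proof}

\section{Proof of Lemma~\ref{lem:red}}\label{sec:red}

\subsection{Comparison with the Poisson Model}

Given $|\Pi|=n$, the convex hull of $\Pi$ is distributed as $K_n$. We have $\P(|\Pi|=n)\ge e^{-Cm}$ and $\P(|\Pi|<n)\le e^{-cm}$. The probability that the first $k+1$ sample points form a face is nonincreasing in the sample size. Hence
\begin{equation}\label{eq:means}
\E f_k(\Pi)\le\frac{\E\binom{|\Pi|}{k+1}}{\binom n{k+1}}\,\E f_k(K_n)+n^de^{-cm}
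\le\E f_k(K_n)+CN\sqrt{m/n}+o(1)=\E f_k(K_n)+o(m^q),
\end{equation}
where we used Result~\ref{res:barany}, $N\le n$ and $N=o(m^{2q-1})$.

\subsection{Decomposition into Caps}

Put $h_\ell=2^\ell n^{-2/(d+1)}$ and $v_\ell=2^{\ell(d+1)/2}$ for $\ell=0,1,\dots$, stopping when $h_\ell$ first exceeds the diameter of $K$. A \emph{cell} is a pair $a=(\ell,u)$, where $u$ belongs to a fixed maximal $c\sqrt{h_\ell}$-separated subset of the unit sphere and $c$ is small. There are $O(N)$ cells. By Result~\ref{res:caps}, we can choose $C$ so that $D_a=K(u,Ch_\ell)$ contains every cap of depth at most $2h_\ell$ that meets $K(u,2h_\ell)$. Its volume is of order $v_\ell/n$. Each $D_a$ meets boundedly many others of the same level. So the cells can be split into $J=O(\log n)$ classes, within each of which the caps are disjoint.

For a face $F$ of $\Pi$, let $h(F)$ be the least depth of a hyperplane through $F$ that has no point of $\Pi$ at smaller depth. Let $u(F)$ be the lexicographically first direction attaining it. Assign $F$ to the cell $(\ell,u)$, where $\ell$ is minimal with $h(F)\le h_\ell$, and $u$ is nearest to $u(F)$, ties being broken by a fixed rule. By Result~\ref{res:caps}, $F\subset K(u,2h_\ell)$, and $K(u,h_\ell/4)$ contains no point of $\Pi$ if $\ell\ge1$. Whether a subset of $\Pi\cap K(u,2h_\ell)$ is a face assigned to $a=(\ell,u)$ can be decided from the caps of depth at most $h_\ell$ that contain it. Thus the number $X_{a,j}$ of $j$-faces assigned to $a$ is a function of $\Pi\cap D_a$.

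Put
\[
\xi_a=(v_\ell+|\Pi\cap D_a|)\,\one\{\ell=0\text{ or }\Pi\cap K(u,h_\ell/4)=\emptyset\}.
\]
Then $X_{a,j}\le\xi_a^{j+1}$. The smaller cap is empty with probability at most $e^{-cv_\ell}$, and given this, $|\Pi\cap D_a|$ is Poisson with mean at most $Cv_\ell$. So, for some $c_0>0$ and uniformly in $a$ and $n$,
\begin{equation}\label{eq:mgf}
\E e^{2c_0\xi_a}\le C .
\end{equation}
Call the cell $a$ \emph{heavy} if $\xi_a>m^{1-\epsilon}$, and \emph{light} otherwise.

\subsection{Light and Heavy Cells}

Fix $j\le q-1$. Let $X_a'=X_{a,j}\one\{a\text{ light}\}$, $Y_j=\sum_aX_a'$ and $\theta=m^{1-q+\epsilon/2}$. Then $\theta X_a'\le m^{-\epsilon/2}\xi_a$, so \eqref{eq:mgf} and a second-order expansion give $\E e^{\pm\theta(X_a'-\E X_a')}\le e^{C\theta^2}$. By independence within the classes and H\"older's inequality between them,
\[
\E e^{\pm\theta(Y_j-\E Y_j)/J}\le e^{C\theta^2N/J}.
\]
By \eqref{eq:range}, $\theta N=o(m^q)$ if $\epsilon$ is small. For every fixed $\delta_1>0$ and large $n$ we obtain
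\begin{equation}\label{eq:light}
\P(|Y_j-\E Y_j|>\delta_1m^q)\le e^{-m^{1+\epsilon/3}} .
\end{equation}
Also $\E f_j(\Pi)-\E Y_j=o(1)$, by \eqref{eq:mgf}.

Next let $W=\sum_a\xi_a\one\{a\text{ heavy}\}$. By \eqref{eq:mgf}, $\E\exp(c_0\xi_a\one\{a\text{ heavy}\})\le1+C\exp(-c_0m^{1-\epsilon})$. The same use of H\"older's inequality gives $\E e^{c_0W/J}\le2$, and so
\begin{equation}\label{eq:heavy}
\P(W>m^{1+\epsilon})\le e^{-m^{1+\epsilon/3}} .
\end{equation}

Suppose that none of the events in \eqref{eq:light} and \eqref{eq:heavy} occurs. There are then at most $m^{2\epsilon}$ heavy cells, and their caps belong to $\mathcal D=\{D_a:v_\ell\le m^{1+\epsilon}\}$. For $j\le q-2$, the heavy cells receive at most $W^{q-1}=o(m^q)$ faces of dimension $j$. Let $H$ be the number of $(q-1)$-faces that they receive. The identity of Result~\ref{res:DS} holds for $\Pi$ whenever $|\Pi|>d$, and so it holds in expectation up to $o(1)$. On $\{|\Pi|=n\}$ it gives
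\[
f_k(\Pi)-\E f_k(\Pi)\le b_kH+C\delta_1m^q,
\]
where $C$ depends only on $d$. If $\delta_1$ is small and $f_k(\Pi)\ge\E f_k(K_n)+b_km^q/q!$, then \eqref{eq:means} yields $H\ge(1-\delta)m^q/q!$, so that $E$ occurs. Dividing by $\P(|\Pi|=n)$ completes the proof.\qed

\section{Proof of Lemma~\ref{lem:low}}\label{sec:low}

A \emph{design} with $s$ points and $H$ faces consists of disjoint Borel sets $R_1,\dots,R_s\subset[-\Lambda,\Lambda]^d$ and $H$ subsets $F\subset[s]$ of size $q$, with the following property. For every choice of $z_i\in R_i$ and each of these $F$, some function
\[
\ell(y)=a_0+a_1y_1+\dots+a_{d-1}y_{d-1}+y_d,\qquad|a_j|\le\Lambda,
\]
vanishes at $z_i$ for $i\in F$ and is positive at the other $z_i$. The constant $\Lambda$ must not depend on $n$.

\subsection{Placing a Design in a Cap}

\begin{lemma}\label{lem:plant}
Fix $\delta>0$. Given designs with $s\le\min\{n,Cm\}$ and $H\ge(1+\delta)m^q/q!$, we have for large $n$
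\[
\P\Big(f_k(K_n)-\E f_k(K_n)\ge b_k\frac{m^q}{q!}\Big)\ge e^{-Cm}\,s!\prod_{i=1}^s\vol R_i .
\]
\end{lemma}

\begin{proof}
Note that $s\ge m$. Let $X$ be the sample. Consider the event that $f_k(X)\ge\E f_k(K_n)-1$, and that every cap of volume $v\ge C_1\log n/n$ contains between $nv/C_1$ and $C_1nv$ points of $X$. The first condition has probability at least $n^{-d}$, because $f_k\le n^d$. By Result~\ref{res:caps}, each of these caps lies between two caps of comparable volume from a fixed family of polynomial size. So Chernoff's bound shows that the second condition fails with probability at most $n^{-d}/2$ if $C_1$ is large. We assume from now on that both conditions hold.

Fix a direction $u$, and let $D$ be the cap in this direction with volume $\min\{1,C_1s/n\}$. It contains between $s$ and $Cs$ points of $X$. Resample these points uniformly in $D$. Without the conditioning, the new sample $X'$ has the same law as $X$.

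Put $h=c_2(s/n)^{2/(d+1)}$. Let $\psi(y)$ be the point with depth $h(y_d+\Lambda+1)$ and with tangential coordinates $c_1\sqrt h\,(y_1,\dots,y_{d-1})$, measured from the boundary point with normal $u$. The body $K$ lies between two balls tangent at that point. For small $c_1$ and $c_2$, therefore, $\psi([-\Lambda,\Lambda]^d)\subset K$, and $y_1^2+\dots+y_{d-1}^2\le C(y_d+\Lambda+1)$ on $\psi^{-1}(K)$, with $C$ independent of $c_2$. So there is $\Lambda'>2\Lambda+1$, independent of $c_2$, such that all the functions $\ell\circ\psi^{-1}$ are positive on $K\setminus K(u,\Lambda'h)$. Decrease $c_2$ until $K(u,\Lambda'h)$ has at most half the volume of $D$.

The Jacobian of $\psi$ is of order $\vol D$. With probability at least $e^{-Cs}s!\prod_i\vol R_i$, the first $s$ resampled points thus occupy the sets $\psi(R_i)$ in some order, and the others avoid $K(u,\Lambda'h)$. In that case $X'$ has $H$ new $(q-1)$-faces.

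We now bound the other changes. If a set is a face of exactly one of $X$ and $X'$, the cap cut off by a hyperplane supporting it must meet $D$. This cap contains at most $d+Cs$ points of $X$, so it has volume $O(s/n)$. By Result~\ref{res:caps}, all such faces lie in one cap of volume $O(s/n)$, which contains $O(s)$ points of either sample. Hence $|f_j(X')-f_j(X)|=O(s^{q-1})$ for $j\le q-2$.

Similarly, every hyperplane supporting $X$ cuts off a cap of volume $O(\log n/n)$. So the faces of $X$ through a given vertex lie in one cap with $O(\log n)$ points, and only $O(s\log^{q-1}n)$ of the $(q-1)$-faces of $X$ are lost. By Result~\ref{res:DS}, $f_k(X')\ge f_k(X)+b_kH-o(m^q)$, which proves the lemma.
\end{proof}

\subsection{A Design Along the Moment Curve}

Fix a small $\delta>0$, and let $\kappa>0$ be sufficiently small in terms of $\delta$. Put
\[
R_i=\big\{(x,x^2,\dots,x^d)+e:\ |x-i/s|\le1/(4s),\ e_1=0,\ |e|\le\kappa s^{-2}\big\},\qquad i\in[s].
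\]
These sets have volume of order $s^{-1-2(d-1)}$. For a polynomial $P(x)=\sum_{j\le d}a_jx^j$, write $P[y]=a_0+\sum_{j\ge1}a_jy_j$. If $z_i\in R_i$ has first coordinate $x_i$ and $P$ has bounded coefficients, then $P[z_i]=P(x_i)+O(\kappa s^{-2})$.

Call $F\subset[s]$ \emph{separated} if its elements differ by at least $\delta s$. For a separated set of size $q$, take $P(x)=\prod_{i\in F}(x-x_i)^2$. Then $P(x_j)\ge c_\delta s^{-2}$ for $j\notin F$. The Vandermonde matrix of $(x_i)_{i\in F}$ has an inverse of norm $O_\delta(1)$, and the same holds for small perturbations of it. So we can add to $P$ a polynomial of degree at most $q-1$, with coefficients $O_\delta(\kappa s^{-2})$, to achieve $P[z_i]=0$ for $i\in F$. For small $\kappa$ the other values $P[z_j]$ remain positive.

We have obtained a design with $H\ge(1-C\delta)s^q/q!$, where $C$ depends only on $d$. Take $s=\lceil(1+C'\delta)m\rceil$ with a sufficiently large $C'=C'(d)$. This is at most $n$ for small $\delta$. Lemma~\ref{lem:plant} gives $\limsup I_n\le2(d-1)(1+C'\delta)$, and letting $\delta\downarrow0$ proves the first assertion.

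\subsection{A Design with Two Groups of Points}

Put $\vartheta=\kappa s^{-2}$, and let $\Theta$ multiply the last three coordinates by $\vartheta$. The first group consists of the $s$ sets $\Theta(R_i)$, which have volume of order $s^{-1-(2d+4)}$. The second group consists of $3s$ sets $R_j'$, $j\in[3s]$, defined by $y_1,\dots,y_{d-3}\in[0,1]$ and
\[
(y_{d-2},y_{d-1},y_d)=\zeta\,(1,v,v^2+e),\qquad1\le\zeta\le2,\quad\Big|v-v_0-\frac j{3s}\Big|\le\frac1{12s},\quad|e|\le\vartheta .
\]
Here $v_0$ is a large constant depending only on $d$. These sets have volume of order $s^{-3}$.

To a monic polynomial $P$ of degree $d$ with bounded coefficients, associate $\ell_P(y)=\vartheta P[\Theta^{-1}y]$. This function has the form required in a design, and
\[
\ell_P(\Theta z_i)=\vartheta P[z_i],\qquad\ell_P(y)=\zeta\,(v^2+a_{d-1}v+a_{d-2})+O(\vartheta)\quad\text{for }y\in R_j' .
\]
The polynomials used above have coefficients bounded in terms of $d$. For large $v_0$, their functions $\ell_P$ are therefore positive on the second group. So the separated $q$-subsets of the first group are still faces.

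Now take a separated set $F$ of size $q-1$ in the first group, and one point $y^*$ of the second group, with parameters $\zeta^*$ and $v^*$. Let $P(x)=Q(x)\prod_{i\in F}(x-x_i)^2$, where $Q$ is the monic quadratic for which $a_{d-1}=-2v^*$ and $a_{d-2}=(v^*)^2$. On $[0,2]$ we have $Q=(v^*)^2+O(v_0)\ge1$. Hence $\ell_P(y^*)$ and $P[z_i]$, $i\in F$, are $O(\kappa s^{-2})$, while the corresponding values at all other points are at least $c_\delta s^{-2}$.

Add to $P$ a multiple of $x^{d-2}$ and a polynomial of degree at most $q-2$ so that these $q$ small values vanish. The matrix of this linear system is a small perturbation of a bounded block triangular matrix, whose diagonal blocks are $\zeta^*$ and the Vandermonde matrix of $(x_i)_{i\in F}$. So the correction is $O_\delta(\kappa s^{-2})$, and the other values remain positive.

This design has $4s$ points and at least $(1-C\delta)(1+3q)s^q/q!$ faces. The product of $(4s)!$ and the volumes is $s^{-(2d+10)s}e^{O(s)}$. Take $s=\lceil(1+C'\delta)(3q+1)^{-1/q}m\rceil$, so that $4s\le4m\le n$ for small $\delta$. Applying Lemma~\ref{lem:plant} and letting $\delta\downarrow0$ proves the second assertion.\qed

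\appendix
\section{Useful Results from Geometry and Combinatorics}

The first result collects standard estimates for caps of a smooth body.

\begin{result}\label{res:caps}
For unit vectors $u,u'$ and $h>0$, with constants depending only on $K$:
\begin{itemize}
\item[$(a)$] $\vol K(u,h)$ is of order $\min\{1,h^{(d+1)/2}\}$;
\item[$(b)$] if $|u-u'|\le c\sqrt h$, then $K(u,h)\subset K(u',2h)$;
\item[$(c)$] if $K(u,h)$ meets $K(u',h)$, then $|u-u'|\le C\sqrt h$ and $K(u',h)\subset K(u,Ch)$.
\end{itemize}
To verify this, let $x_u$ be the boundary point with normal $u$, and $d_u(y)=(x_u-y)\cdot u$. The distances $|x_u-x_{u'}|$ and $|u-u'|$ are comparable, and $K$ lies between two balls of fixed radii tangent at $x_u$. This gives $(a)$, as well as $|y-x_u|^2\le Cd_u(y)$ on $K$ and $d_{u'}(x_u)\le C|u-u'|^2$. Then $(b)$ and $(c)$ follow from $d_{u'}(y)=d_{u'}(x_u)+d_u(y)+(x_u-y)\cdot(u'-u)$.
\end{result}

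\begin{result}[B\'ar\'any \cite{B89,B01}]\label{res:barany}
For each $0\le j\le d-1$, the mean $\E f_j(K_n)$ is of order $N$. The probability that $s$ independent uniform points in any convex body in $\R^d$ are in convex position is at most $(Cs^{-2/(d-1)})^s$, where $C$ depends only on $d$.
\end{result}

\begin{result}[Dehn--Sommerville relations; see {\cite[Section 8.3]{Zi}}]\label{res:DS}
For a simplicial $d$-polytope, $f_k=\sum_i\binom{d-i}{k+1-i}h_i$, where $h_i=h_{d-i}$ and $h_i-f_{i-1}$ is a fixed linear combination of $f_{-1}=1,f_0,\dots,f_{i-2}$. In particular, if $d=2q$ and $k\ge q-1$, then $f_k-b_kf_{q-1}$ is a linear combination of $1,f_0,\dots,f_{q-2}$ with coefficients depending only on $d$ and $k$.
\end{result}

\begin{result}\label{res:tools}
$(a)$ (Product Ramsey theorem \cite[Section 5.1]{GRS}.) Given $q$, $l$ and a number of colors, there is $r$ with the following property. For every coloring of the $q$-tuples of $3$-subsets of $[r]$, there are $l$-subsets $R_1,\dots,R_q$ of $[r]$ such that all tuples whose $i$-th entry is contained in $R_i$, for each $i$, have the same color.

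$(b)$ (\L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR}.) Let $\Phi,\Psi$ be continuous semialgebraic functions on a compact semialgebraic set, and suppose that $\Psi=0$ implies $\Phi=0$. Then $|\Phi|^a\le C|\Psi|$ for some $a,C>0$.
\end{result}

\end{document}
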